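\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lp}[1]{{\rm L}^{#1}(\nu)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}

\title[Hypercontractivity of generalized Laguerre semigroups]{Hypercontractivity and sharp entropy decay of the non-self-adjoint generalized Laguerre semigroups}
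\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Laguerre semigroups, whose model is the Gauss-Laguerre semigroup of Patie and Savov, are the ergodic semigroups attached to positive self-similar Markov processes without upward jumps. We determine which of them are hypercontractive. Hypercontractivity, the logarithmic Sobolev inequality and the boundedness of a single $P_t$ from some ${\rm L}^p$ into a smaller ${\rm L}^q$ are equivalent, and they hold exactly when the underlying L\'evy process is stochastically compact at small times. Under this condition we compute, for all $1<p<q<\infty$, the time at which $P_t$ becomes bounded from ${\rm L}^p$ into ${\rm L}^q$. We also find the exact exponential rates of entropy decay of the process and of its time reversal. For the Gauss-Laguerre semigroup of index $\alpha$, Nelson's time is replaced by $\ln\frac{q^\alpha-1}{p^\alpha-1}$, and the entropy decays at rate $\min(2,\frac1\alpha)$.
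\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\sigma,m\geq0$ and let $\Pi$ be a measure on $(0,\infty)$ with $\int (y\wedge y^2)\Pi(dy)<\infty$, where $\sigma$ and $\Pi$ are not both zero. The generalized Laguerre operator of this triplet acts on smooth functions by
\[
\mathbf{L}f(x)=\sigma^2xf''(x)+(m+\sigma^2-x)f'(x)+\frac1x\int_0^\infty\big(f(e^{-y}x)-f(x)+yxf'(x)\big)\Pi(dy).
\]
With $\oP(y)=\Pi((y,\infty))$, the triplet is encoded in the Bernstein function
\[
\phi(u)=m+\sigma^2u+\int_0^\infty(1-e^{-uy})\oP(y)dy,
\]
and $u\phi(u)$ is the Laplace exponent of a L\'evy process $\xi$ without positive jumps. Let $\mathsf X$ be the $1$-self-similar Markov process associated with $\xi$ by Lamperti \cite{La}. Then $\mathbf L$ generates the semigroup $P=(P_t)_{t\geq0}$ of $X_t=e^{-t}\mathsf X_{e^t-1}$. This semigroup has a unique invariant probability measure $\nu$, carried by $(0,\rr)$ with $\rr=\phi(\infty)$. It is self-adjoint in $\Lp2$ only in the classical Laguerre case $\Pi=0$, see \cite[Theorem 1.6]{PS21}. The model example is the Gauss-Laguerre semigroup of Patie and Savov \cite{PS17}, for which $\sigma=0$ and
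\begin{equation}\label{eq:GL}
\phi(u)=\frac{\Gamma(\alpha u+\alpha\beta+1)}{\Gamma(\alpha u+\alpha\beta+1-\alpha)},\qquad \alpha\in(0,1),\quad \beta\geq1-\tfrac1\alpha .
\end{equation}

The purpose of this paper is (a) to decide which of these semigroups improve integrability, (b) to find how long this takes, and (c) to find how fast they reach equilibrium in entropy. We write $\|\cdot\|_p$ for the norm of $\Lp p$, $P_t^*$ for the adjoint of $P_t$, and $\Ent(f)=\nu(f\ln f)-\nu(f)\ln\nu(f)$. For $f\in\Lp2$, the energy of $f$ is
\[
\cE(f)=\sigma^2\int xf'(x)^2\nu(dx)+\frac12\iint\big(f(e^{-y}x)-f(x)\big)^2\,\Pi(dy)\frac{\nu(dx)}{x}\in[0,\infty],
\]
with $\cE(f)=\infty$ if $\sigma>0$ and $f$ is not locally absolutely continuous. Our first result answers (a).

\begin{theorem}\label{thm:1}
For any generalized Laguerre semigroup, the following are equivalent.
\begin{enumerate}[(a)]
\item The L\'evy measure satisfies
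\begin{equation}\tag{F}\label{F}
\limsup_{r\downarrow0}\frac{r^2\,\oP(r)}{\sigma^2+\int_{(0,r]}y^2\,\Pi(dy)}<\infty .
\end{equation}
\item There is $c>0$ such that $c\Ent(f^2)\leq2\cE(f)$ for all $f\in\Lp2$.
\item There is $c>0$ such that $\|P_t\|_{p\to q}\leq1$ whenever $1<p\leq q\leq1+e^{ct}(p-1)$.
\item $\|P_t\|_{p\to q}<\infty$ for some $t>0$ and some $1\leq p<q\leq\infty$.
\item There are $t>0$ and $\kappa<1$ such that $\Ent(P_tf)\leq\kappa\Ent(f)$ for all $f\geq0$ in $\Lp1$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[1)]
\item Condition \eqref{F} is the criterion of Maller and Mason \cite{MM} for $\xi$ to be in the Feller class at zero, that is, stochastically compact at small times after centering and scaling. It holds if $\sigma>0$, or if $\oP$ is regularly varying at $0$ with index in $(-2,0)$. In particular it allows paths of bounded variation. It fails if $\sigma=0$ and $\Pi$ is finite, or $\Pi(dy)=y^{-1}e^{-y}dy$.
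\item Upward jumps always prevent (d), see Proposition \ref{prop:up}. So Theorem \ref{thm:1} settles the question for the ergodic semigroups built from positive self-similar Markov processes with jumps of either sign.
\end{enumerate}
\end{remark}

For the Ornstein-Uhlenbeck semigroup, (b) and (c) are the theorems of Gross \cite{Gr} and Nelson \cite{Ne}. For the Laguerre diffusion they go back to Korzeniowski and Stroock \cite{KS}. When $\Pi\neq0$, the spectral expansions of \cite{PS17,PS21} and the intertwining method of \cite{PV} give rates of convergence in $\Lp2$ on several subclasses. The closest earlier work on our questions is that of Miclo and Patie \cite{MP}. Through an interweaving relation with the Laguerre diffusion, they obtain entropy decay and hypercontractivity after an independent random warm-up time, when $\sigma>0$ and $\int_0^\infty\oP(y)dy<\infty$. Results of the same kind are given in \cite{CPSV} for non-local Jacobi semigroups and in \cite{MPS} for skip-free chains. Those hypotheses exclude every pure jump case, and in particular \eqref{eq:GL}. We use no reference diffusion and no random time. We are not aware of an earlier necessary condition, critical time or exact entropy rate for the non-local members of the class.

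To answer (b), we set
\[
A_p(s)=\int_0^s\ln\frac{\phi(pv)}{\phi(v)}\,dv,\qquad D(\theta\,|\,\rho)=\theta\ln\frac\theta\rho+(1-\theta)\ln\frac{1-\theta}{1-\rho},
\]
and, for $1<p\leq q<\infty$ and $t>0$,
\begin{equation}\label{eq:Xi}
\Xi_{p,q}(t)=\limsup_{n\to\infty}\frac{1}{A_p(n)}\max_{0\leq\theta\leq1}\Big\{A_q(\theta n)-nD(\theta\,|\,e^{-t})\Big\}.
\end{equation}

\begin{theorem}\label{thm:2}
Assume \eqref{F} and let $1<p\leq q<\infty$. Then $T_{p,q}=\inf\{t>0;\ \Xi_{p,q}(t)\leq1\}$ is finite, and the following holds.
\begin{enumerate}[(a)]
\item If $t<T_{p,q}$, then $P_t$ is not bounded from $\Lp p$ into $\Lp q$.
\item If $t>T_{p,q}$, then it is bounded. Moreover, there is $F\in\Lp q$ such that $|P_tf|\leq\|f\|_pF$ a.e.\ for all $f\in\Lp p$.
\end{enumerate}
In particular $T_{p,p}=0$, and $P_t$ is a Hilbert-Schmidt operator on $\Lp2$ for all $t>0$.
\end{theorem}

We turn to (c). If $X_0$ has density $f$ with respect to $\nu$, then $X_t$ has density $P_t^*f$, while $P_tf$ plays this role for the time-reversed process. We therefore put
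\[
\eta(t)=\sup_f\frac{\Ent(P_t^*f)}{\Ent(f)},\qquad \widehat\eta(t)=\sup_f\frac{\Ent(P_tf)}{\Ent(f)},
\]
where $f$ runs over the probability densities with $0<\Ent(f)<\infty$. Let $\Omega(u)=\int_0^uv\frac{\phi'(v)}{\phi(v)}dv$. The rates are expressed through two Matuszewska indices \cite{BGT}, which both lie in $[0,1]$:
\[
\oa=\inf\Big\{a>0;\ \sup_{\lambda,u\geq1}\frac{\phi(\lambda u)}{\lambda^a\phi(u)}<\infty\Big\},\qquad
\ug=\sup\Big\{\gamma\geq0;\ \inf_{\lambda,u\geq1}\frac{\Omega(\lambda u)}{\lambda^\gamma\Omega(u)}>0\Big\}.
\]

\begin{theorem}\label{thm:3}
Assume \eqref{F}. Then $\ug>0$ and, with $1/0=\infty$,
\[
\lim_{t\to\infty}\frac1t\ln\eta(t)=-\min\Big(2,\frac1{\oa}\Big),\qquad\lim_{t\to\infty}\frac1t\ln\widehat\eta(t)=-\ug .
\]
\end{theorem}

Under regular variation, all these quantities have a closed form.

\begin{corollary}\label{cor}
Suppose that $u^2\phi'(u)$ is regularly varying at infinity with index $\sa\in(0,2]$. Then \eqref{F} holds, $\oa=(\sa-1)_+$, $\ug=\sa\wedge1$, and
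\[
T_{p,q}=\frac{1}{\sa\wedge1}\ln\frac{q^{\sa-1}-1}{p^{\sa-1}-1}\quad(\sa\neq1),\qquad T_{p,q}=\ln\frac{\ln q}{\ln p}\quad(\sa=1).
\]
In particular, the Gauss-Laguerre semigroup \eqref{eq:GL} satisfies a logarithmic Sobolev inequality, its critical time is
\[
T_{p,q}=\ln\frac{q^\alpha-1}{p^\alpha-1},
\]
and the entropy decays at rate $\min(2,\frac1\alpha)$ for the process and at rate $1$ for its time reversal.
\end{corollary}

\begin{remark}
\begin{enumerate}[1)]
\item One has $\sa=2$ whenever $\sigma>0$. Nelson's time $\ln\frac{q-1}{p-1}$ is thus the threshold for boundedness in the presence of a diffusion part, whatever the jumps. If $\sigma=0$ and $\oP$ is regularly varying at $0$ with index in $(-2,0)$, then this index is $-\sa$.
\item The time $T_\alpha=-\ln(2^\alpha-1)$, after which the eigenvalue expansion of \cite{PS17} converges, reappears as $T_{2,q}=T_\alpha+\ln(q^\alpha-1)$.
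\item The eigenvalues $-n$ of $\mathbf L$ on polynomials do not depend on $\phi$, but the entropy rates do. For \eqref{eq:GL} the rate has a transition at $\alpha=\frac12$, and it always exceeds the rate of the reversed process.
\item In contrast with Nelson's theorem, $P_t$ may be bounded without being a contraction. Testing on small perturbations of constants shows that $\|P_t\|_{p\to q}\leq1$ forces $e^{2t}\geq\frac{q-1}{p-1}$. For \eqref{eq:GL} with $\alpha<\frac12$ and $q$ large, this is stronger than $t>T_{p,q}$.
\item We do not identify the best constant in Theorem \ref{thm:1}(b), we do not decide the case $t=T_{p,q}$, and we do not study $\eta$ when \eqref{F} fails.
\end{enumerate}
\end{remark}

Section \ref{sec:aux} states the two estimates on which the theorems rest. Section \ref{sec:prel} studies $\phi$, the moments and the density of $\nu$. The proofs occupy Sections \ref{sec:HS} to \ref{sec:ent}. Throughout, $c$ and $C$ are positive constants that may change from line to line, $p'=p/(p-1)$ and $\rho=e^{-t}$.

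\section{Substantial auxiliary results}\label{sec:aux}

Let $\varphi:(m,\rr)\to(0,\infty)$ be the inverse of $\phi$, and define on $[0,\rr)$
\[
U(x)=\sup_{u\geq0}\int_0^u\ln\frac{x}{\phi(v)}\,dv .
\]
Thus $U=0$ on $[0,m]$ and $U(\phi(u))=\Omega(u)$. We shall see that $\nu$ behaves like $e^{-U}$ near $\rr$. Write $\cE_1(f)=\cE(f)+\|f\|_2^2$.

\begin{proposition}\label{prop:HS}
Assume \eqref{F}.
\begin{enumerate}[1)]
\item For all $f\in\Lp2$,
\begin{equation}\label{eq:Hardy}
\int\big(x^{-1/2}+U(x)\big)f(x)^2\,\nu(dx)\leq C\cE_1(f).
\end{equation}
\item There is $\varsigma>2$ such that, for all $\delta>0$ and $f\in\Lp2$,
\begin{equation}\label{eq:Sob}
\Big(\int|f|^\varsigma e^{-(\frac\varsigma2-1+\delta)U}d\nu\Big)^{2/\varsigma}\leq C_\delta\,\cE_1(f).
\end{equation}
\item The set $\{f;\ \cE_1(f)\leq1\}$ is relatively compact in $\Lp2$.
\end{enumerate}
\end{proposition}

The idea of deriving a logarithmic Sobolev inequality from a weighted ${\rm L}^2$ bound and a local inequality comes from \cite{CGWW}; see \cite{CW} for symmetric stable-like forms. Here $\Pi$ may be singular and $\nu$ is not explicit. The missing information on $\nu$ will come from the unimodality of all its power tilts.

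The second estimate dominates the image of the whole unit ball of $\Lp p$ by one power series with positive coefficients. For $s>1$, let
\[
F_s(x)=\sum_{n\geq0}\frac{x^n}{\|x^n\|_s}.
\]

\begin{proposition}\label{prop:dom}
Assume \eqref{F}. For any $1<s<p<\infty$ and $t>0$, there is $C$ such that $|P_tf|\leq C\|f\|_pF_s$ a.e.\ for all $f\in\Lp p$.
\end{proposition}

This reduces Theorem \ref{thm:2} to a computation on monomials, on which $P_t$ acts by binomial thinning. The proof adapts the weighted Nash method of \cite{BBGM} to ${\rm L}^{p'}$ and to a non-reversible setting.

\section{Some preliminary results}\label{sec:prel}

\subsection{Some facts about the Bernstein function $\phi$}
We set
\[
H(u)=u^2\phi'(u),\qquad\omega(u)=\frac{H(u)}{\phi(u)},\qquad K(u)=u^2\Big(\sigma^2+\int_{(0,1/u]}y^2\,\Pi(dy)\Big),
\]
so that $\Omega(u)=\int_0^u\omega(v)\frac{dv}v$. Since $\phi$ is concave and non-negative, $\omega(u)\leq u$ and $\omega(u)/u^2$ is non-increasing. Hence, for $\lambda>1$,
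\begin{equation}\label{eq:Om}
\tfrac12(1-\lambda^{-2})\,\omega(u)\leq\Omega(u)-\Omega(u/\lambda),\qquad\Omega(u)\leq u,\qquad\Omega(\lambda u)\leq\lambda^2\Omega(u).
\end{equation}
The function $H(u)=\sigma^2u^2+\int(1-e^{-uy}-uye^{-uy})\Pi(dy)$ is increasing, so $\phi(v)\leq\phi(u)+H(v)/u$ for $u\leq v$. This reads
\begin{equation}\label{eq:om}
\frac1{\omega(v)}\leq\frac{H(u)}{H(v)}\frac{1}{\omega(u)}+\frac1u,\qquad u\leq v .
\end{equation}
In particular $\omega(v)\geq\omega(u)/2$, and $\Omega(\infty)=\infty$.

\begin{lemma}\label{lem:F}
Condition \eqref{F} holds if and only if $\limsup_{u\to\infty}\Omega(u/\lambda)/\Omega(u)<1$ for some $\lambda>1$, and then this is true for every $\lambda>1$. In that case $\ug>0$, and there is $\gamma_0>0$ such that, for large $u$,
\[
\Omega(u)\asymp\omega(u)\geq u^{\gamma_0},\qquad K(u)\asymp H(u)\geq u^{\gamma_0}.
\]
\end{lemma}

\begin{proof}
Let $h(u)=\sigma^2u^2+\int(1\wedge u^2y^2)\Pi(dy)=K(u)+\oP(1/u)$. Then $h\asymp H$, $uh'(u)=2K(u)$ a.e., and \eqref{F} says that $K\geq ch$ near infinity for some $c\leq\frac12$.

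If this holds, then $H(u)\leq C(u/v)^{2c}H(v)$ for large $u\leq v$. Apply \eqref{eq:om} to the pair $\sqrt{uv}\leq v$, and use $\omega(\sqrt{uv})\geq\omega(u)/2$ and $\omega(u)\leq u$. This gives $\omega(u)\leq C(u/v)^c\omega(v)$. So $\omega$ grows at least like a power, and $\Omega\leq C\omega$ near infinity. The remaining claims follow from \eqref{eq:Om}.

Conversely, suppose that $\Omega(u)\leq\kappa\,\Omega(\lambda u)$ for large $u$, with $\kappa<1$. By iteration, $\Omega(\mu u)\geq c\mu^\gamma\Omega(u)$ for some $\gamma>0$, all $\mu\geq1$ and large $u$. Also $(\kappa^{-1}-1)\Omega(u)\leq\Omega(\lambda u)-\Omega(u)\leq\lambda^2\omega(u)$, so $\omega\asymp\Omega$. Since $h\asymp\omega\phi$, there is $\mu$ such that $h(\mu u)\geq2h(u)$ for large $u$. But $h(\mu u)\leq\mu^2K(u)+h(u)$. Hence $h\leq\mu^2K$, which is \eqref{F}.
\end{proof}

\subsection{The action of $P$ on monomials}
We use the following known facts \cite{PS21,PS18}. The measure $\nu$ has a density, also written $\nu$, which is positive on $(0,\rr)$. The polynomials are dense in $\Lp2$. The moments $M(s)=\int x^s\nu(dx)$ are finite for $s>-1$ and satisfy $M(s)=\phi(s)M(s-1)$ for $s>0$. Finally, $M$ is a generalized Weierstrass product, so that $\Lambda=\ln M$ satisfies $\Lambda''(s)=-\sum_{k\geq1}(\ln\phi)''(s+k)$.

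As $\phi'/\phi$ is completely monotone, $\Lambda''$ is non-increasing, and the functional equation gives, for $s>0$,
\begin{equation}\label{eq:Lam}
\ln\phi(s)\leq\Lambda'(s)\leq\ln\phi(s+1),\qquad\frac{\phi'}{\phi}(s+1)\leq\Lambda''(s)\leq\frac{\phi'}{\phi}(s).
\end{equation}
Consequently $\Omega_*(s)=s\Lambda'(s)-\Lambda(s)=\int_0^sv\Lambda''(v)dv$ satisfies $\Omega_*(s)\sim\Omega(s)$ as $s\to\infty$.

Let $f_n(x)=x^n/M(n)$ and $a_p(n)=\ln\|f_n\|_p=\Lambda(pn)/p-\Lambda(n)$. Differentiating in $p$, we get
\begin{equation}\label{eq:aA}
a_p(n)=\int_1^p\Omega_*(rn)\frac{dr}{r^2},\qquad A_p(s)=\int_1^p\Omega(rs)\frac{dr}{r^2}.
\end{equation}
So $a_p$ is increasing and $a_p(n)\sim A_p(n)$. Moreover $A_1=0$, $0\leq A_p'\leq\ln p$ and, by \eqref{eq:Om},
\begin{equation}\label{eq:Adiff}
\Big(\frac1p-\frac1q\Big)\Omega\leq A_q-A_p\leq(q-p)\,\Omega,\qquad1\leq p\leq q .
\end{equation}

We have $\mathbf Lf_n=n(f_{n-1}-f_n)$. The moment formula of Bertoin and Yor \cite[Proposition 1]{BY} then takes the form
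\begin{equation}\label{eq:bin}
P_tf_n(x)=\sum_{k=0}^n\binom nk\rho^k(1-\rho)^{n-k}f_k(x)=\E\big[f_{B_n}(x)\big],\qquad x\geq0,
\end{equation}
where $B_n$ is binomial with parameters $n$ and $\rho$. Two consequences will be used. First,
\begin{equation}\label{eq:mom}
\E_x[X_t^n]\leq\big(\rho x+(1-\rho)\phi(n)\big)^n .
\end{equation}
Second, the cases $n=1,2$ show that $X_t/x\to\rho$ in $\P_x$-probability as $x\to\infty$.

\begin{lemma}\label{lem:entmon}
We have $\Ent(f_n)=\Omega_*(n)$ and, as $n\to\infty$, $\Ent(P_tf_n)\geq\Omega_*(\rho n/2)-o(1)$.
\end{lemma}

\begin{proof}
Both claims rest on $\nu(f_k\ln x)=\Lambda'(k)$, from which the first is immediate. For a probability density $f$, one has $\Ent(f)\geq\nu(fg)-\ln\nu(e^g)$. Taking $g=v\ln x$ with $v=\rho n/2$ yields
\[
\Ent(P_tf_n)\geq v\,\E[\Lambda'(B_n)]-\Lambda(v)\geq\Omega_*(v)-v\,\P(B_n<v)\big(\Lambda'(v)-\Lambda'(0)\big).
\]
The probability is exponentially small and $\Lambda'(v)=O(\ln n)$.
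\end{proof}

\subsection{The invariant density}
We pass to the variable $\ell=\ln x<b=\ln\rr$. Put $\sv(\ell)=\nu(e^\ell)$, extended by $0$ for $\ell\geq b$, and $\su(\ell)=\varphi(e^\ell)$ for $\ell>\ln m$. Then
\begin{equation}\label{eq:u}
\frac{d}{d\ell}U(e^\ell)=\su(\ell),\qquad\Big(\frac1{\su}\Big)'=-\frac1{\omega(\su)} .
\end{equation}
Under \eqref{F}, Lemma \ref{lem:F} shows that $(1/\su)'\to0$ and $\ln\su(\ell)+|\ell|=o(U(e^\ell))$ as $\ell\uparrow b$.

\begin{lemma}\label{lem:nu}
Assume \eqref{F}. Then $\sv$ has a version that is locally bounded above and away from $0$ on $(-\infty,b)$, with the following properties.
\begin{enumerate}[1)]
\item For any $\epsilon\in(0,1)$ and all $\ell<\ell'<b$ with $\ell$ close enough to $b$,
\begin{equation}\label{eq:slope}
(1-\epsilon)\su(\ell)\leq\frac{\ln\sv(\ell)-\ln\sv(\ell')}{\ell'-\ell}\leq(1+\epsilon)\su(\ell').
\end{equation}
Moreover $\ln\nu(x)\sim\ln\nu([x,\rr))\sim-U(x)$ as $x\uparrow\rr$.
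\item There are $\ell_0<b$ and $\theta_0>0$ such that, for all $\ell\leq\ell_0$ and $y\geq0$,
\begin{equation}\label{eq:zero}
ce^{-\theta_0y}\sv(\ell)\leq\sv(\ell-y)\leq Ce^{y/4}\sv(\ell).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v>0$. Since $e^{-vy}\oP(y)$ is non-increasing, $z\phi(z+v)$ is the Laplace exponent of a L\'evy process $\xi^v$ without positive jumps and with mean $\phi(v)>0$. Let $I=\int_0^\infty e^{-\xi^v_r}dr$. By \cite[Proposition 2]{BY}, the law of $1/I$ is determined by its moments
\[
\phi(v)\cdots\phi(v+k-1)=M(v+k-1)/M(v-1).
\]
So the density of $I$ at the point $1/x$ is proportional to $x^{v+1}\nu(x)$. Splitting the integral at first passage times shows that $I$ is self-decomposable. (This link between $\nu$ and self-decomposability is used in \cite{PS21}.) By Yamazato's theorem \cite{Ya}, $I$ is unimodal. Choosing the right-continuous version of $\sv$, we conclude that $\ell\mapsto e^{s\ell}\sv(\ell)$ is unimodal for every $s>1$. Let $\ell_s$ be a mode.

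After normalization, $e^{s\ell}\sv(\ell)$ is a probability density with mean $\Lambda'(s-1)$ and variance $\Lambda''(s-1)$. The mean and a mode of a unimodal law differ by at most $\sqrt3$ standard deviations \cite{JR}. So $\ell_s$ is finite and, by \eqref{eq:Lam}, for large $s$ it lies within $C\sqrt{\omega(s)}/s$ of the interval $[\ln\phi(s-1),\ln\phi(s)]$. On the other hand, for large $s$, both
\[
\ln\phi((1+\epsilon)s)-\ln\phi(s)\quad\text{and}\quad\ln\phi(s-1)-\ln\phi((1-\epsilon)s)
\]
exceed $c_\epsilon\,\omega(s)/s$. As $\omega\to\infty$, we obtain $\su(\ell_s)\sim s$.

The function $e^{s\ell}\sv(\ell)$ increases up to $\ell_s$ and decreases afterwards. This gives the local bounds. It also gives \eqref{eq:slope}, on taking $s=(1-\epsilon)\su(\ell)$ and $s=(1+\epsilon)\su(\ell')$. Summing \eqref{eq:slope} over fine partitions and using \eqref{eq:u}, we get $\ln\nu\sim-U$. For $\ell$ near $b$, we have $\ell+1/\su(\ell)<b$ and $\su(\ell+1/\su(\ell))\leq2\su(\ell)$, by \eqref{eq:u}. So \eqref{eq:slope} yields $ce^\ell\sv(\ell)/\su(\ell)\leq\nu([e^\ell,\rr))\leq e^\ell\sv(\ell)$. This proves 1).

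For 2), let $\zeta$ be the possibly killed subordinator with Laplace exponent $\phi$, and let $\sW(dr)=\int_0^\infty\P(\zeta_t\in dr)dt$. The function $\sW(r)=\sW([0,r])$ is subadditive. It is also the scale function of $\xi$, which is log-concave, by the excursion formula in \cite[Section VII.2]{Be}. With $g(\ell)=e^\ell\sv(\ell)$, the identity $M(s-1)=M(s)/\phi(s)$ means that
\begin{equation}\label{eq:ren}
\sv(\ell)=\int_{[0,\infty)}g(\ell+r)\,\sW(dr)\quad\text{a.e.}
\end{equation}
The inequalities below are derived a.e.\ and extend by right-continuity.

Choose $t$ and $R$ with $\P(\zeta_t\in[1,R])>0$, and put $\ell_0=\ell_{9/8}-R-1$. By \eqref{eq:ren}, $\sv(\ell)\geq\E[\sv(\ell+\zeta_t)]$. Since $e^{9\ell/8}\sv(\ell)$ increases up to $\ell_{9/8}$, we get, for $\ell\leq\ell_0+1$ and $y\in[0,1]$,
\[
\sv(\ell-y)\geq\P(\zeta_t\in[1,R])\inf_{[\ell,\ell+R]}\sv\geq c\,\sv(\ell).
\]
Iterating gives the lower bound in \eqref{eq:zero}.

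Now let $\ell\leq\ell_0$ and $y\geq0$. By the same monotonicity and the bound just proved, on $[\ell-y,\ell+1]$ we have $g\leq e^{(y+1)/8}g(\ell+1)\leq Ce^{y/8}\sv(\ell)$. By log-concavity, $\sW'(r+y)\leq\sW'(r)\sW(1+y)/\sW(1)$ for $r\geq1$. Splitting \eqref{eq:ren} at $r=y+1$, we obtain
\[
\sv(\ell-y)\leq C\,\sW(1+y)e^{y/8}\sv(\ell)+\frac{\sW(1+y)}{\sW(1)}\int_1^\infty g(\ell+r)\sW'(r)dr .
\]
The last integral is at most $\sv(\ell)$, and $\sW(1+y)\leq C(1+y)$.
\end{proof}

\subsection{The dissipation inequality}
Let $S$ be $P$ or $P^*$, with generator $\mathbf G$ in $\Lp2$. Let $\mathcal C$ be the set of functions $\lambda(\lambda-\mathbf G)^{-1}g$, where $\lambda>0$ and $g$ lies between two positive constants. This set is stable under $S$ and dense in the positive cone of $\Lp s$ for $s<\infty$. For $f\in\mathcal C$, the map $t\mapsto S_tf$ is continuously differentiable in $\Lp2$, its values lie between two positive constants, and its derivative is uniformly bounded. This justifies the differentiations made below.

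The next lemma is the non-reversible Stroock-Varopoulos inequality, see \cite{DSC} for finite chains.

\begin{lemma}\label{lem:SV}
Assume \eqref{F}. For $f\in\mathcal C$ and $s>1$, $\ -\nu(f^{s-1}\mathbf Gf)\geq\frac{2(s-1)}{s^2}\,\cE(f^{s/2})$.
\end{lemma}

\begin{proof}
The functional $\cE$ is lower semicontinuous on $\Lp2$, by Fatou's lemma and the local bounds on $\sv$. If $g$ is a polynomial, then $\nu(\mathbf Lg^2)=0$ gives $-\nu(g\mathbf Lg)=\cE(g)$. Since $P$ preserves polynomials,
\[
\|g\|_2^2-\|P_tg\|_2^2=2\int_0^t\cE(P_rg)dr .
\]
By density, the inequality $\geq$ holds for every $g\in\Lp2$. For the stationary process,
\[
\E\big[(g(X_0)-g(X_t))^2\big]=2\nu\big(g(g-P_tg)\big)\geq\|g\|_2^2-\|P_tg\|_2^2,
\]
and therefore $\liminf_{t\downarrow0}t^{-1}\E[(g(X_0)-g(X_t))^2]\geq2\cE(g)$.

For $A,B>0$ and $\lambda\leq\frac12$, the arithmetic-geometric mean inequality gives $A^\lambda B^{1-\lambda}\leq2\lambda\sqrt{AB}+(1-2\lambda)B$. By symmetry, for every $\lambda\in(0,1)$,
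\[
\lambda A+(1-\lambda)B-A^\lambda B^{1-\lambda}\geq\lambda(1-\lambda)(\sqrt A-\sqrt B)^2 .
\]
Take $\lambda=1/s'$, and let $A,B$ be the values of $f^s$ at $X_0,X_t$, in this order if $S=P$ and in the opposite order if $S=P^*$. With $g=f^{s/2}$, we get
\[
\nu\big(f^{s-1}(f-S_tf)\big)\geq\frac{s-1}{s^2}\,\E\big[(g(X_0)-g(X_t))^2\big].
\]
Divide by $t$ and let $t\downarrow0$.
\end{proof}

\section{Proof of Proposition \ref{prop:HS}}\label{sec:HS}

Let $\cE_1(f)<\infty$, and put $w(\ell)=f(e^\ell)$ and $\Delta_yw(\ell)=w(\ell)-w(\ell-y)$. Then $\|f\|_2^2=\int w^2e^\ell\sv\,d\ell$ and
\[
\cE(f)=\sigma^2\int w'^2\,\sv\,d\ell+\frac12\int E_y(w)\Pi(dy),\qquad E_y(w)=\int(\Delta_yw)^2\,\sv\,d\ell .
\]

\subsection{The bound \eqref{eq:Hardy} near $0$}
There is $y_0>0$, independent of $f$, such that some $y\in[y_0,1]$ satisfies $\int_{-\infty}^{\ell_0}(\Delta_yw)^2\sv\,d\ell\leq C\cE(f)$. Indeed, if $\sigma>0$, take $y=1$ and use the Cauchy-Schwarz inequality and \eqref{eq:zero}. Otherwise \eqref{F} provides $y_0$ with $\Pi([y_0,1])>0$.

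Let $\widetilde w=w\I_{(-\infty,\ell_0]}$ and $g=\widetilde w-\widetilde w(\cdot+y)$. Then $g$ vanishes on $(\ell_0,\infty)$, and $\widetilde w=\sum_{j\geq0}g(\cdot+jy)$. By \eqref{eq:zero}, $\int g^2\sv\,d\ell\leq C\cE_1(f)$ and
\[
\int g(\ell+jy)^2e^{\ell/2}\sv(\ell)d\ell\leq Ce^{-jy/4}\int g^2\,\sv\,d\ell .
\]
Minkowski's inequality gives $\int\widetilde w^2e^{\ell/2}\sv\,d\ell\leq C\cE_1(f)$. This is the part of \eqref{eq:Hardy} involving $x^{-1/2}$.

\subsection{The bound \eqref{eq:Hardy} near $\rr$}
By Lemmas \ref{lem:F} and \ref{lem:nu}, we can fix $\ell_1<b$ such that, for $\ell\in[\ell_1,b)$ and $y>0$,
\[
\su\geq1,\qquad|(1/\su)'|\leq\tfrac18,\qquad\sv(\ell+y)\leq e^{-y\su(\ell)/2}\sv(\ell),\qquad e^\ell U(e^\ell)\leq CK(\su(\ell)).
\]
The last bound is $\phi\,\Omega\leq CK$, evaluated at $\su(\ell)$.

Suppose first that $w=0$ on $(-\infty,\ell_1]$. Fix $y>0$. On $[\ell_1,b)$ put $z=y\su$ and $\vartheta=\frac z8\I_{\{z\leq1\}}$, and put $\vartheta=0$ elsewhere. The inequality $(A-B)^2\geq\vartheta A^2-\frac{\vartheta}{1-\vartheta}B^2$ yields
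\[
E_y(w)\geq\int_{\ell_1}^bw(\ell)^2\,\sv(\ell)\Big[\vartheta(\ell)-\frac{\vartheta(\ell+y)}{1-\vartheta(\ell+y)}\frac{\sv(\ell+y)}{\sv(\ell)}\Big]d\ell .
\]
We claim that the bracket is at least $\vartheta(\ell)^2$. This is clear if $\vartheta(\ell+y)=0$. Otherwise $z=z(\ell)\leq1$ and $1/z(\ell+y)\geq1/z-1/8$. The subtracted term is then at most
\[
\vartheta(\ell)\frac{e^{-z/2}}{1-z/4}\leq\vartheta(\ell)\frac{1-3z/8}{1-z/4}\leq\vartheta(\ell)\Big(1-\frac z8\Big),
\]
which proves the claim. Thus
\begin{equation}\label{eq:Ey}
64\,E_y(w)\geq\int y^2\su^2\,\I_{\{y\su\leq1\}}\,w^2\,\sv\,d\ell .
\end{equation}
If $\sigma>0$, then $E_y(w)\leq y^2\int w'^2\sv\,d\ell$, because $\sv$ decreases on $[\ell_1,b)$. Letting $y\downarrow0$ in \eqref{eq:Ey} gives $\int\su^2w^2\sv\,d\ell\leq64\int w'^2\sv\,d\ell$. We combine this with the integral of \eqref{eq:Ey} against $\Pi$ and get
\begin{equation}\label{eq:K}
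\int Uf^2d\nu\leq C\int K(\su)w^2\,\sv\,d\ell\leq C\Big(\sigma^2\int w'^2\,\sv\,d\ell+\int_{(0,1]}E_y(w)\Pi(dy)\Big).
\end{equation}

For general $w$, apply \eqref{eq:K} to $\chi_0w$, where $0\leq\chi_0\leq1$ is Lipschitz, vanishes on $(-\infty,\ell_1]$ and equals $1$ near $b$. Since $|\Delta_y(\chi_0w)|\leq|\Delta_yw|+Cy|w|\I_{[\ell_1,b)}$, and similarly for the derivative, the right-hand side is at most $C\cE_1(f)$. As $U$ is bounded away from $\rr$, this completes the proof of \eqref{eq:Hardy}.

\subsection{The bound \eqref{eq:Sob} and compactness}
For $g\in{\rm L}^2(\R)$, let
\[
\mathcal D(g)=\sigma^2\|g'\|^2_{{\rm L}^2(\R)}+\frac12\int_{(0,1]}\|\Delta_yg\|^2_{{\rm L}^2(\R)}\Pi(dy).
\]
The Fourier symbol of $\mathcal D$ is $\sigma^2z^2+\int_{(0,1]}(1-\cos zy)\Pi(dy)$. For large $|z|$ it is at least $cK(|z|)\geq c|z|^{\gamma_0}$. Hence $\mathcal D(g)+\|g\|^2_{{\rm L}^2(\R)}$ controls the squared norm of $g$ in the Sobolev space ${\rm H}^{\gamma_0/2}(\R)$. This space embeds in ${\rm L}^\varsigma(\R)$ for $\varsigma>2$ close to $2$.

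Fix $\delta>0$. We choose a weight $\chi$ on $\R$, positive and locally Lipschitz on $(-\infty,b)$ and zero on $[b,\infty)$, as follows. Near $b$, let $\chi(\ell)=e^{-(\frac12+\delta)U(e^\ell)}$. On $(-\infty,\ell_0]$, let $\ln\chi^2$ be the piecewise linear interpolation of $\frac\ell2+\ln\sv(\ell)$ at the points $\ell_0-j$, $j\geq0$.

By \eqref{eq:zero}, on $(-\infty,\ell_0]$ we have $\chi^2\asymp e^{\ell/2}\sv$ and $|\chi'|\leq C\chi$. Near $b$, both $\chi^2$ and $\chi'^2$ are at most $Ce^{-(1+\delta)U}$, which is non-increasing and at most $C\sv$, by Lemma \ref{lem:nu}. Therefore, for all $\ell<b$,
\[
\chi(\ell)^2\leq C\sv(\ell),\qquad\chi(\ell)^2+\operatorname*{ess\,sup}_{[\ell,\ell+1]}\chi'^2\leq C(e^{\ell/2}+e^\ell)\sv(\ell).
\]
Extend $w$ by $0$ beyond $b$, noting that $b=\infty$ if $\sigma>0$. From $\Delta_y(\chi w)=\chi\Delta_yw+w(\cdot-y)\Delta_y\chi$ and \eqref{eq:Hardy}, we get
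\begin{equation}\label{eq:chi}
\mathcal D(\chi w)+\|\chi w\|^2_{{\rm L}^2(\R)}\leq C\cE(f)+C\int(1+x^{-1/2})f^2d\nu\leq C\cE_1(f).
\end{equation}
So $\|\chi w\|^2_{{\rm L}^\varsigma(\R)}\leq C\cE_1(f)$.

It remains to compare $\chi^\varsigma$ with $e^\ell\sv$. On $(-\infty,\ell_0]$ we have $\sv\geq ce^{\theta_0\ell}$, so
\[
\frac{\chi^\varsigma}{e^\ell\sv}\geq c\exp\Big(\big(\tfrac\varsigma4-1+\theta_0(\tfrac\varsigma2-1)\big)\ell\Big)\geq c,
\]
once $\varsigma$ is fixed close enough to $2$, independently of $\delta$. Near $b$ we have $e^\ell\sv\leq e^{-(1-\delta)U}$, so $\chi^\varsigma\geq e^{-(\frac\varsigma2-1+(\varsigma+1)\delta)U}e^\ell\sv$. As $\delta$ is arbitrary, \eqref{eq:Sob} follows.

Finally, \eqref{eq:chi} and Rellich's theorem show that $\{\cE_1\leq1\}$ is relatively compact in ${\rm L}^2$ of every compact subinterval of $(0,\rr)$. By \eqref{eq:Hardy}, the mass of $f^2\nu$ near $0$ and near $\rr$ is uniformly small. This proves 3). \qed

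\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

\subsection{Sufficiency of \eqref{F}}
(a)$\Rightarrow$(b). Let $\|f\|_2=1$. By Jensen's inequality for the probability measure $f^2\nu$, and \eqref{eq:Sob} with $\delta=1$,
\[
\frac{\varsigma-2}2\Ent(f^2)-\frac\varsigma2\,\nu(Uf^2)\leq\ln\int|f|^\varsigma e^{-\varsigma U/2}d\nu\leq\frac\varsigma2\ln\big(C\cE_1(f)\big).
\]
Together with \eqref{eq:Hardy} and homogeneity, this gives $\Ent(f^2)\leq C\cE_1(f)$ for all $f$.

Next, $\cE(f)=0$ only for constants. This is clear if $\sigma>0$, and otherwise $w$ has arbitrarily small periods. By compactness and lower semicontinuity, we deduce the Poincar\'e inequality $\|f-\nu(f)\|_2^2\leq C\cE(f)$. Then (b) follows from Rothaus' lemma \cite{Ro}, which states that $\Ent(f^2)\leq\Ent((f-\nu(f))^2)+2\|f-\nu(f)\|_2^2$.

(b)$\Rightarrow$(c). This is the argument of Gross \cite{Gr}. Condition \eqref{F} entered Lemma \ref{lem:SV} only through the local bounds on $\sv$, which are needed only when $\sigma>0$, and then \eqref{F} holds. So the lemma is available. For $f\in\mathcal C$, $g=P_tf$ and $q=1+e^{ct}(p-1)$,
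\[
\|g\|_q^q\,\frac d{dt}\ln\|g\|_q=\frac{c(q-1)}{q^2}\Ent(g^q)+\nu(g^{q-1}\mathbf Gg)\leq\frac{q-1}{q^2}\big(c\Ent(g^q)-2\cE(g^{q/2})\big)\leq0 .
\]
We conclude by density and positivity.

The implication (c)$\Rightarrow$(d) is trivial. For (c)$\Rightarrow$(e), differentiate $\|P_tf\|_{1+e^{ct}\epsilon}\leq\|f\|_{1+\epsilon}$ at $\epsilon=0$. This gives $\Ent(P_tf)\leq e^{-ct}\Ent(f)$ for bounded $f\geq0$, and then for all $f\geq 0$ by truncation.

\subsection{Necessity of \eqref{F}}
If (e) holds, Lemma \ref{lem:entmon} gives $\Omega_*(\rho n/2)\leq\kappa\,\Omega_*(n)+o(1)$.

If (d) holds, we may assume that $1<p<q<\infty$. By Jensen's inequality, $\Ent(g)\leq q'\ln\|g\|_q$ for a probability density $g$. So Lemma \ref{lem:entmon} and \eqref{eq:aA} give
\[
\Omega_*(\rho n/2)\leq q'a_p(n)+C\leq\frac{q'}{p'}\,\Omega_*(pn)+C,\qquad\text{where }\frac{q'}{p'}<1 .
\]
Recall that $\Omega_*\sim\Omega\to\infty$, and that $\Omega(u+1)\sim\Omega(u)$ by \eqref{eq:Om}. In both cases, Lemma \ref{lem:F} yields \eqref{F}. \qed

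\subsection{Upward jumps}
\begin{proposition}\label{prop:up}
Let $\xi$ be a real L\'evy process that has positive jumps and does not drift to $-\infty$. Define $\mathsf X$, $X$ and $P$ as in the introduction, and suppose that $P$ has an invariant probability measure $\nu$ on $(0,\infty)$. Then $\|P_t\|_{p\to q}=\infty$ for all $t>0$ and $1\leq p<q<\infty$.
\end{proposition}

\begin{proof}
Under $\P_x$ we have $\mathsf X_s=x\exp\xi_{\tau(s/x)}$, where $\tau$ is the inverse of $\int_0^\cdot e^{\xi_r}dr$. So $\P_x(X_t\geq\rho x/2)\geq\frac12$ for large $x$. Suppose that $\|P_t\|_{p\to q}<\infty$, and let $\overline\nu(x)=\nu([x,\infty))$. Testing on $\I_{[x,\infty)}$ gives $\overline\nu(2x/\rho)\leq C\overline\nu(x)^{q/p}$ for large $x$. By iteration, $\overline\nu(x)\leq e^{-x^\epsilon}$ for some $\epsilon>0$ and large $x$. Hence $\ln\int x^kd\nu\leq Ck\ln k$ for $k\geq2$.

Choose $y>0$ such that $\xi$ has jumps in $[y,2y]$. For small $s$, the following event has probability at least $cs$: exactly one such jump occurs during $[0,se^y]$, it occurs before $se^{-3y}$, and the rest of $\xi$ stays in $[-\frac y2,\frac y2]$ during $[0,se^y]$. On this event $se^{-3y}<\tau(s)<se^y$, so $\xi_{\tau(s)}\geq\frac y2$.

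Fix $x_0$ with $\overline\nu(x_0)>0$, and then $t_0\leq y/4$ small enough. We obtain $\P_x(X_{t_0}\geq e^{y/4}x)\geq c/x$ for all $x\geq x_0$. By invariance, $m_k=\int_{[x_0,\infty)}x^kd\nu$ satisfies $m_k\geq ce^{ky/4}m_{k-1}$. So $\ln m_k\geq ck^2$ for large $k$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:dom}, Theorem \ref{thm:2} and Corollary \ref{cor}}\label{sec:thm2}

We assume \eqref{F}. For $p\geq1$, let $\cK_p$ be the cone of series $\sum c_nf_n$ with $c_n\geq0$ and $\sum c_ne^{a_p(n)}<\infty$. By Minkowski's inequality, $\cK_p\subset\Lp p$.

\begin{lemma}\label{lem:Fs}
Let $1\leq s_0<s<s_1$. Then $F_s\in\cK_{s_0}$ and, on $[0,\rr)$,
\[
P_tF_s\leq e^tF_s,\qquad ce^{U/s_1}\leq F_s\leq Ce^U .
\]
\end{lemma}

\begin{proof}
We have $F_s=\sum e^{-a_s(n)}f_n$. By \eqref{eq:Adiff} and Lemma \ref{lem:F}, $a_s(n)-a_{s_0}(n)\geq cn^{\gamma_0}$ for large $n$, so $F_s\in\cK_{s_0}$. The bound on $P_tF_s$ follows from \eqref{eq:bin}, because $a_s$ is increasing and $\sum_{n\geq k}\P(B_n=k)=1/\rho$.

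Since $\Lambda(n)\geq\int_0^n\ln\phi$, we have $f_n\leq e^U$, whence the upper bound. For the lower bound, note that $F_s\geq1$. Let $x=\phi(u)$ with $u$ large, and keep only the term $n=\lfloor(u-1)/s\rfloor$. With $v=sn$, \eqref{eq:Lam} gives
\[
s\ln F_s(x)\geq v\ln\phi(u)-\Lambda(v)\geq\Omega_*(v)\sim\Omega(u)=U(x).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:dom}}
Put $k=p'$, and define $\lambda\in(0,1)$ by $\lambda\frac{k\varsigma}2+1-\lambda=k$. Then $\frac{\lambda}{1-\lambda}=\frac{1}{p(\varsigma/2-1)}$ and $\frac{\lambda\varsigma}2<1$. Let $\beta=\frac\varsigma2-1+\delta$. For $g\geq0$, H\"older's inequality gives
\[
\int g^kd\nu\leq\Big(\int g^{k\varsigma/2}e^{-\beta U}d\nu\Big)^\lambda\Big(\int g\,e^{\frac{\lambda\beta}{1-\lambda}U}d\nu\Big)^{1-\lambda}.
\]
Choose $\delta$ so small that $\frac{\lambda\beta}{1-\lambda}<\frac1s$, which is possible as $s<p$. By \eqref{eq:Sob} and Lemma \ref{lem:Fs},
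\begin{equation}\label{eq:Nash}
\nu(g^k)\leq C\,\cE_1(g^{k/2})^{\lambda\varsigma/2}\,\nu(gF_s)^{1-\lambda}.
\end{equation}

Take $S=P^*$ and $g\in\mathcal C$ with $\nu(gF_s)=1$. For $r\leq t$, let $g_r=P_r^*g$ and $N(r)=\nu(g_r^k)$. Then $\nu(g_rF_s)=\nu(gP_rF_s)\leq e^t$. By Lemma \ref{lem:SV} and \eqref{eq:Nash},
\[
N'\leq-c\,\cE(g_r^{k/2})\leq-cN^{\frac2{\lambda\varsigma}}+CN .
\]
The exponent exceeds $1$, so $N(t)$ is bounded independently of $N(0)$. Thus $\|P_t^*g\|_{p'}\leq C\nu(gF_s)$ for all $g\in\mathcal C$. By approximation the same holds for all bounded $g\geq0$, since $F_s\in\Lp1$. For $f\in\Lp p$ and such $g$, we get $\nu(gP_t|f|)\leq C\|f\|_p\,\nu(gF_s)$, which is the claim. \qed

\subsection{Proof of Theorem \ref{thm:2}}
Let $J_q(n,t)$ denote the maximum in \eqref{eq:Xi}. By \eqref{eq:bin} and the positivity of the $f_k$,
\[
\max_{k\leq n}\P(B_n=k)e^{a_q(k)}\leq\|P_tf_n\|_q\leq\E\big[e^{a_q(B_n)}\big]\leq(n+1)\max_{k\leq n}\P(B_n=k)e^{a_q(k)} .
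\]
We have $\ln\P(B_n=k)=-nD(\frac kn\,|\,\rho)+O(\ln n)$ uniformly in $k$. Rounding $\theta n$ to an integer changes the expression maximized in \eqref{eq:Xi} by $O(\ln n)$. Moreover $\max_{k\leq n}|a_q(k)-A_q(k)|=o(\Omega(n))$, and $\ln n=o(\Omega(n))$ by Lemma \ref{lem:F}. Therefore
\begin{equation}\label{eq:J}
\ln\|P_tf_n\|_q=J_q(n,t)+o(\Omega(n)),\qquad\ln\E\big[e^{a_q(B_n)}\big]=J_q(n,t)+o(\Omega(n)).
\end{equation}
Recall that $\ln\|f_n\|_p\sim A_p(n)\asymp\Omega(n)$.

If $\Xi_{p,q}(t)>1$, then $\|P_tf_n\|_q/\|f_n\|_p$ is unbounded. This proves (a) and, with Theorem \ref{thm:1}(c), the finiteness of $T_{p,q}$. From \eqref{eq:bin}, \eqref{eq:J} and \eqref{eq:Adiff} we also obtain
\begin{equation}\label{eq:cones}
\begin{aligned}
\Xi_{p,q}(t)<1&\ \Longrightarrow\ P_t\cK_p\subset\cK_q,\\
\Xi_{p,q}(t)\leq1&\ \Longrightarrow\ P_t\cK_{p_1}\subset\cK_q\ \text{ for all }p_1>p .
\end{aligned}
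\end{equation}

Next we show that, for any $\epsilon>0$, there are $1<p_0<p<p_1$ with $\Xi_{p_0,p_1}(\epsilon)<1$. Fix $\theta_1\in(e^{-\epsilon},1)$, and let $p_1\in[p,2p]$ and $n$ be large. If $\theta\leq\theta_1$, then Lemma \ref{lem:F} and \eqref{eq:aA} give $A_{p_1}(\theta n)\leq(1-c)A_{p_1}(n)$. If $\theta>\theta_1$, then
\[
nD(\theta\,|\,e^{-\epsilon})\geq nD(\theta_1\,|\,e^{-\epsilon})\geq cA_{p_1}(n),
\]
because $A_{p_1}(n)\leq n\ln(2p)$. So $J_{p_1}(n,\epsilon)\leq(1-c)A_{p_1}(n)$, with $c$ independent of $p_1$. By \eqref{eq:Adiff}, $A_{p_1}/A_{p_0}\leq1+p_0'(p_1-p_0)$. It is thus enough to take $p_0$ and $p_1$ close to $p$.

Now let $t>T_{p,q}$. Write $t=t_0+2\epsilon$ with $\epsilon>0$ and $\Xi_{p,q}(t_0)\leq1$. Choose $p_0,p_1$ as above and $s\in(p_0,p)$. By Proposition \ref{prop:dom}, $|P_\epsilon f|\leq C\|f\|_pF_s$, and so $|P_tf|\leq C\|f\|_pP_{t_0}P_\epsilon F_s$. Here $F_s\in\cK_{p_0}$. By \eqref{eq:cones}, $P_\epsilon F_s\in\cK_{p_1}$, and then $P_{t_0}P_\epsilon F_s\in\cK_q\subset\Lp q$. This proves (b).

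Finally, $\Xi_{p,p}\leq1$, so $T_{p,p}=0$. For $p=q=2$ and an orthonormal basis $(e_i)$, (b) gives $\sum_i(P_te_i)^2\leq F^2$ a.e. Hence $P_t$ is Hilbert-Schmidt. \qed

\subsection{Proof of Corollary \ref{cor}}
We use Karamata's theorem \cite{BGT}. If $\sa>1$, then $\phi$ is regularly varying with index $\alpha=\sa-1$, and $\Omega(u)\sim\alpha u$. So $A_q(s)\sim\alpha s\ln q$, and
\[
\Xi_{p,q}(t)=\frac{\max_\theta\{\theta\alpha\ln q-D(\theta\,|\,\rho)\}}{\alpha\ln p}=\frac{\ln(1-\rho+\rho q^\alpha)}{\ln p^\alpha}.
\]
If $\sa\leq1$, then $\phi$ is slowly varying and $\Omega$ is regularly varying with index $\sa$. Moreover $\Omega(n)=o(n)$, so the maximizing $\theta$ in \eqref{eq:Xi} tends to $\rho$. By \eqref{eq:aA},
\[
\Xi_{p,q}(t)=\rho^{\sa}\int_1^qr^{\sa-2}dr\Big/\int_1^pr^{\sa-2}dr .
\]
In both cases \eqref{F} holds by Lemma \ref{lem:F}, the indices are as stated, and solving $\Xi_{p,q}(t)=1$ gives $T_{p,q}$. For \eqref{eq:GL}, $\phi(u)\sim(\alpha u)^\alpha$ and $\phi'$ is monotone, so $\sa=1+\alpha$. The entropy rates then follow from Theorem \ref{thm:3}. \qed

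\section{Proof of Theorem \ref{thm:3}}\label{sec:ent}

We assume \eqref{F}. We first record that, for any $\epsilon>0$,
\begin{equation}\label{eq:L2}
e^{-t}\leq\|P_t-\nu\|_{2\to2}\leq C_\epsilon e^{-(1-\epsilon)t}.
\end{equation}
The lower bound comes from the eigenfunction $f_1-1$. For the upper bound, $P_1$ is compact by Theorem \ref{thm:2}, and $\|P_kf\|_2=O(e^{-k})$ for centered polynomials $f$, by \eqref{eq:bin}. A centered eigenfunction of $P_1^*$ whose eigenvalue has modulus greater than $e^{-1}$ would therefore be orthogonal to all polynomials. So the spectral radius of $P_1-\nu$ is $e^{-1}$.

\subsection{A criterion for entropy decay}
The next lemma is an entropic version of the Doeblin-Fortet splitting into a regular part and a contracted remainder.

\begin{lemma}\label{lem:DF}
Let $S$ be $P$ or $P^*$, and let $\gamma>0$. Suppose that, for every large $t$,
\begin{equation}\label{eq:hyp}
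\sup\Big\{\int\exp\big(e^{\gamma t}S_t^*G\big)d\nu;\ G\geq0,\ \nu(e^G)\leq3\Big\}<\infty .
\end{equation}
Then, for any $\gamma_1<\min(2,\gamma)$, there is $C$ such that $\Ent(S_tf)\leq Ce^{-\gamma_1t}\Ent(f)$ for all $t\geq0$ and all probability densities $f$.
\end{lemma}

\begin{proof}
Let $\Theta(x)=|x|\ln(1+|x|)$ and $\cJ(g)=\nu(\Theta(g))$. The function $\Theta$ is convex, $\Theta(x)\leq x^2$ and $\Theta(x+y)\leq2\Theta(x)+2\Theta(y)$. For probability densities, $\Ent(f)\asymp\cJ(f-1)$ with universal constants.

Fix $t$ so large that \eqref{eq:hyp} holds and $\|S_t^*\|_{2\to4}\leq1$, which Theorem \ref{thm:1} allows. Let $\|g\|_1\leq2$. For a level $R$ to be chosen, write $g=g^\flat+g^\sharp$ with $g^\flat=g\I_{\{|g|\leq R\}}$. Then $\|g^\flat\|_2^2\leq C_R\cJ(g)$.

Put $v=|g^\sharp|$, $G=\ln(1+S_tv)$ and $Z=e^{\gamma t}S_t^*G$. Then $\nu(e^G)\leq3$ and $G^2\leq S_tv$, so $\|Z\|_4^2\leq e^{2\gamma t}\|v\|_1$. Either $Z\leq4\ln(1+v)$, or $v\leq e^{Z/4}-1\leq Ze^{Z/4}$. Hence $vZ\leq4\Theta(v)+Z^2e^{Z/4}$, and \eqref{eq:hyp} gives
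\[
e^{\gamma t}\cJ(S_tg^\sharp)\leq e^{\gamma t}\nu(G\,S_tv)=\nu(vZ)\leq4\cJ(g)+\|Z\|_4^2\,\|e^{Z/4}\|_2\leq4\cJ(g)+C_t\|v\|_1 .
\]
Since $\|v\|_1\leq\cJ(g)/\ln(1+R)$, we can choose $R$, depending on $t$ but not on $g$, such that $\cJ(S_tg^\sharp)\leq5e^{-\gamma t}\cJ(g)$.

Now let $g_0=f-1$ and $g_{j+1}=S_tg_j^\sharp$. Then $\|g_j\|_1\leq2$ and $\cJ(g_j)\leq(5e^{-\gamma t})^j\cJ(g_0)$. As $\nu(g_0)=0$,
\[
S_{kt}g_0=g_k-\nu(g_k)+\sum_{j<k}\big(S_{(k-j)t}-\nu\big)g_j^\flat .
\]
We have $\Theta(\nu(g_k))\leq\cJ(g_k)$ by Jensen's inequality, and we bound the sum in $\Lp2$ by means of \eqref{eq:L2}. This gives
\[
\cJ(S_{kt}g_0)\leq C_{t,\epsilon}\,k^2\max\big(5e^{-\gamma t},e^{-2(1-\epsilon)t}\big)^k\cJ(g_0).
\]
Take $\epsilon$ small and $t$ large. Since the entropy is non-increasing in time, the lemma follows.
\end{proof}

\subsection{The rate of $\eta$}
When $\rr<\infty$, we have $\oa=0$. When $\rr=\infty$, let $\varkappa(\lambda)=\limsup_{x\to\infty}U(x/\lambda)/U(x)$. We claim that, for $\lambda>1$ and $a>\oa$,
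\begin{equation}\label{eq:kappa}
(e\lambda)^{-1/\oa}\leq\varkappa(\lambda)\leq C_a\lambda^{-1/a}.
\end{equation}
By \eqref{eq:Om} and \eqref{eq:u}, $\varphi(x/e)\leq U(x)\leq\varphi(x)$ for large $x$. The inequality $\phi(\mu u)\leq C\mu^a\phi(u)$ gives $\varphi(x/\lambda)\leq(C/\lambda)^{1/a}\varphi(x)$ for large $x$, whence the upper bound. Conversely, suppose that $\varphi(x/\mu)\leq\mu^{-1/a}\varphi(x)$ for some $\mu>1$, $a>0$ and all large $x$. Then $\phi(\mu^{1/a}u)\leq\mu\phi(u)$ for large $u$, so $\oa\leq a$. With $\mu=e\lambda$, this gives the lower bound.

\emph{Lower bound on $\eta$.} Take $f=1+\epsilon g$ with $g$ bounded and centered, and let $\epsilon\to0$. By \eqref{eq:L2}, $\eta(t)\geq\|P_t^*-\nu\|_{2\to2}^2\geq e^{-2t}$.

If $\rr=\infty$, take also $f=\I_{[x,\infty)}/\nu([x,\infty))$, for which $\Ent(f)\sim U(x)$ by Lemma \ref{lem:nu}. As $x\to\infty$, the law $(P_t^*f)\nu$ gives mass $1-o(1)$ to $A=[\rho x/2,\infty)$. Hence
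\[
\Ent(P_t^*f)\geq(1-o(1))\ln\frac1{\nu(A)}-\ln2\sim U(\rho x/2).
\]
So $\eta(t)\geq\varkappa(2e^t)\geq ce^{-t/\oa}$.

\emph{Upper bound on $\eta$.} Let $\gamma<1/\oa$. We check \eqref{eq:hyp} for $S=P^*$. If $G\geq0$ and $\nu(e^G)\leq3$, then Jensen's inequality, Proposition \ref{prop:dom} and Lemma \ref{lem:Fs} give
\begin{equation}\label{eq:G}
P_1G\leq2\ln P_1e^{G/2}\leq2\ln(CF_{3/2})\leq2U+C .
\end{equation}
Lemma \ref{lem:Fs} also gives $e^{U/2}\leq CF_{3/2}\in\Lp1$ and $P_te^{U/2}\leq C_te^U$. So $P_tU$ is bounded away from $\rr$, and the variables $U(X_t)/U(x)$ under $\P_x$ are uniformly integrable as $x\uparrow\rr$.

If $\rr=\infty$, then $\P_x(X_t>2\rho x)\to0$, and therefore $\limsup_{x\to\infty}P_tU(x)/U(x)\leq\varkappa(e^t/2)$.

If $\rr<\infty$, then \eqref{eq:mom} gives
\[
\sup_{x<\rr}\P_x(X_t>z)\leq\Big(\frac{\rr-(1-\rho)(\rr-\phi(n))}{z}\Big)^n .
\]
Here $n(\rr-\phi(n))\geq n^2\phi'(2n)=H(2n)/4\to\infty$. So the right-hand side can be made arbitrarily small by choosing first $n$ and then $z<\rr$. It follows that $P_tU(x)/U(x)\to0$ as $x\uparrow\rr$.

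In both cases, using \eqref{eq:kappa} in the first, we have $P_tU\leq\frac14e^{-\gamma(t+1)}U+C_t$ for every large $t$. With \eqref{eq:G}, this gives $e^{\gamma(t+1)}P_{t+1}G\leq U/2+C_t$, and \eqref{eq:hyp} follows. Lemma \ref{lem:DF} now proves the first limit in the theorem.

\subsection{The rate of $\widehat\eta$}
By Lemma \ref{lem:entmon},
\[
\widehat\eta(t)\geq\limsup_{u\to\infty}\frac{\Omega(\rho u/2)}{\Omega(u)}\geq(\rho/2)^{\ug}.
\]
The last inequality holds because a smaller upper limit would, by iteration, contradict the definition of $\ug$.

Conversely, let $0<\gamma<\gamma_1<\ug$, let $t$ be large, and put $p=1+e^{-\gamma(t+2)}$. We have
\[
D(\theta\,|\,\rho)\geq\theta\ln2-\ln(1+\rho)\geq(\theta-2\rho)\ln2 .
\]
Since $D\geq0$ and $0\leq A_2'\leq\ln2$, we deduce that, for large $n$,
\[
J_2(n,t)\leq A_2(2\rho n)\leq\Omega(4\rho n)\leq Ce^{-\gamma_1t}\Omega(n),
\]
with $C$ independent of $t$. On the other hand, $A_p(n)\geq\Omega(n)/p'\geq\frac12e^{-\gamma(t+2)}\Omega(n)$. So $\Xi_{p,2}(t)\leq1$ for large $t$. By Theorem \ref{thm:2} and duality, $P^*_{t+1}$ is bounded from $\Lp2$ into $\Lp{p'}$, and so is $P^*_{t+2}$.

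For $G$ as in \eqref{eq:hyp}, Jensen's inequality gives
\[
\int\exp\Big(\frac{p'}2P^*_{t+2}G\Big)d\nu\leq\big\|P^*_{t+2}e^{G/2}\big\|_{p'}^{p'}\leq C_t .
\]
As $p'\geq e^{\gamma(t+2)}$, condition \eqref{eq:hyp} holds for $S=P$ with any exponent smaller than $\gamma$. Since $\ug\leq1$, Lemma \ref{lem:DF} gives the second limit. This completes the proof of Theorem \ref{thm:3}. \qed

\end{document}
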